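\documentclass[a4paper,11pt]{amsart}

\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{thmC}{Theorem~C}
\newtheorem*{thmD}{Theorem~D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mt}{m_{\mathrm t}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\begin{document}

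\title[Minimal ramification and symmetric groups]{Minimal ramification for products and wreath products of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group which can be generated by $d$ conjugacy classes and by no fewer. The minimal ramification problem, in its tame form, asks for a tamely ramified $G$-extension of $\Q$ with only $d$ ramified finite primes. We solve this problem, unconditionally and for every $n$, for the hyperoctahedral group $C_2\wr S_n$ and for $S_n\wr C_2$. We also solve it for every product of at least five symmetric groups. In particular, every symmetric group occurs over $\Q$ with at most two ramified finite primes, which improves the bound of Bary-Soroker--Schlank. The fields come from trinomials whose discriminants involve two primes and a square, and the primes are found by the circle method. We also prove the Boston--Markin conjecture, which counts the infinite place, for sufficiently long products of symmetric groups of bounded degree, and we construct infinitely many $S_5$-extensions ramified at a single finite prime.
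\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\begingroup\small\tableofcontents\endgroup

\section{Introduction}

The Galois group of an extension of $\Q$ is generated by its inertia groups, which are cyclic when the ramification is tame. If a nontrivial finite group $G$ needs $d(G)$ conjugacy classes to be generated, a tame $G$-extension must therefore ramify at $d(G)$ primes or more. The minimal ramification problem asks whether this is the only restriction. Write $\mt(G)$ for the least number of finite primes ramified in a tamely ramified $G$-extension of $\Q$, and $m(G)$ for the least number of places, including the infinite one, ramified in an arbitrary $G$-extension. Boston--Markin \cite{BM} conjecture that $m(G)=d(G)$, and the tame form of the problem asks whether $\mt(G)=d(G)$. We prove the tame equality for three families of groups built from symmetric groups of arbitrary degree, and then consider the infinite place and the case of a single prime.

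These questions belong to the study of Galois groups with prescribed ramification; see Harbater \cite{Har}. Most unconditional results concern solvable groups. Kisilevsky--Sonn \cite{KS} obtain the tame equality for semiabelian $p$-groups, and Kisilevsky--Neftin--Sonn \cite{KNS} extend it to semiabelian nilpotent groups. Jones--Roberts \cite{JR} give examples of individual non-solvable groups ramified at one prime. For symmetric groups, Plans \cite{Pla} shows that one finite prime suffices under Schinzel's Hypothesis~H. The best unconditional bounds that we know are those of Bary-Soroker--Schlank \cite{BSS}, who use the theorem of Green--Tao--Ziegler to prove
\begin{equation}\label{eq:BSS}
 m(S_n)\leq4,\qquad r\leq m(S_n^r)\leq r+4 .
\end{equation}

As in \cite{BSS}, we specialize covers of the projective line with three branch points. A prime at which the parameter meets a branch point need not ramify if the intersection multiplicity is divisible by the order of inertia. This principle is due to Beckmann \cite{Bec}, and it is used by Darmon--Granville \cite{DG} and Roberts \cite{Rob} in connection with generalized Fermat equations. We apply it at a branch point of order two, where a square takes the place of one of the three primes. To remove the remaining excess for a product, we let consecutive factors share a prime and close the resulting chain into a cycle. Our polynomials are explicit, and we verify their ramification directly.

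\subsection{Wreath products and two ramified primes}

Let $C_2$ be the group of order two. The group $C_2\wr S_n=C_2^n\rtimes S_n$ is the Weyl group of type $B_n$, and $S_n\wr C_2=(S_n\times S_n)\rtimes C_2$ is the stabilizer in $S_{2n}$ of a partition into two halves. For $n\geq2$, both have abelianization $C_2^2$, so that two ramified primes are necessary.

\begin{thmA}
For every $n\geq2$, one has
\[
 \mt(C_2\wr S_n)=\mt(S_n\wr C_2)=2 .
\]
The two ramified primes may be taken arbitrarily large. In particular, $\mt(S_n)\leq2$ and $m(S_n)\leq3$.
\end{thmA}

The basic polynomial is $qT^n+p(T+1)$, where $p$ and $q$ are primes. Its discriminant is
\[
 \pm p^{n-1}q^{n-2}\bigl((1-n)^{n-1}p+n^nq\bigr),
\]
and when the last factor is a square, none of its prime divisors ramifies. For instance, $256\cdot601+3125\cdot13=441^2$, and $13T^5+601(T+1)$ defines an $S_5$-extension whose ramified finite primes are $13$ and $601$. The two wreath products arise by taking square roots, either of the roots of a similar trinomial or of the parameter $p/q$.

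\subsection{Products of symmetric groups}

Let $G=S_{n_1}\times\dots\times S_{n_r}$, where the degrees $n_i\geq2$ are arbitrary. In this case $d(G)=r$.

\begin{thmB}
If $r\geq5$, then $\mt(G)=r$. For every $r\geq1$, one has $\mt(G)\leq r+1$. In both statements the ramified primes may be taken arbitrarily large.
\end{thmB}

The $i$-th factor is realized with ramification at two primes $p_i$ and $p_{i+1}$, subject to an equation
\begin{equation}\label{eq:intro-system}
 a_ip_i+b_ip_{i+1}=x_i^2\qquad(1\leq i\leq r).
\end{equation}
To use only $r$ primes we need $p_{r+1}=p_1$. The weighted number of solutions is then the trace of a product of $r$ matrices. Four of them are controlled by the fourth moment of a quadratic exponential sum, and a fifth supplies the saving on the minor arcs. This is the reason for the condition $r\geq5$.

When the infinite place is counted, we obtain the following improvement of \eqref{eq:BSS}.

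\begin{thmC}
One has $r\leq m(G)\leq r+2$, and $m(G)\leq r+1$ if $r\geq5$. Moreover, for every $n$ there is an integer $r_0(n)$ such that $m(G)=r$ whenever $r\geq r_0(n)$ and all the $n_i$ are at most $n$.
\end{thmC}

The upper bounds follow from Theorem~B. The last assertion has a separate and much easier proof, in which all the small primes are allowed to ramify.

\subsection{Quintic fields ramified at one prime}

For a single symmetric group, Theorem~A exceeds the expected number of primes by one. In degree five, there is a cover with two branch points of orders $2$ and $4$, and both can be removed by using primes of the type studied by Friedlander--Iwaniec \cite{FI}.

\begin{thmD}
Let $k$ and $y$ be integers such that $p=64k^2+20ky^2+5275y^4$ is prime. Then
\[
 T^3(T-25y)^2-4p(T+2y)
\]
has Galois group $S_5$ and defines a quintic field of discriminant $-p^3$. The number of such primes $p\leq X$ is $\gg X^{3/4}/\log X$ as $X\to\infty$.
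\end{thmD}

The count of primes comes from Xiao's extension \cite{Xiao} of \cite{FI}. Primes of this kind were used by Milovic \cite{Mil} to construct quadratic fields with class number divisible by $16$. We do not know an earlier unconditional proof that a fixed non-solvable group occurs with tame ramification at $p$ and no other finite prime, for infinitely many $p$.

\subsection{Organization of the article}

Section~\ref{sec:prelim} collects the facts about quadratic subfields and trinomials. Section~\ref{sec:circle} proves a local-to-global statement for \eqref{eq:intro-system}, and uses no Galois theory. We apply it to one equation in Section~\ref{sec:two}, obtaining Theorem~A, and to the full system in Section~\ref{sec:products}, which contains Theorems~B and~C. Section~\ref{sec:quintic} proves Theorem~D and is independent of Sections~\ref{sec:circle}--\ref{sec:products}.

We do not settle the minimal ramification problem for $S_n$ itself. For general degrees and $1\leq r\leq4$, Theorem~B leaves the two possibilities $r$ and $r+1$. Also, the extensions in Theorems~A and~B are in general not totally real, so these theorems do not give the exact value of $m(G)$.

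\section{Preliminaries}\label{sec:prelim}

For a prime $\ell$, let $\cO_\ell$ be the ring of integers of the maximal unramified extension of $\Q_\ell$, with valuation $v_\ell$. It is Henselian, with algebraically closed residue field. If a polynomial over $\Q$ has all its roots in $\cO_\ell$, then its splitting field is unramified at $\ell$. Every unit of $\cO_\ell$ is a square when $\ell$ is odd, and every unit congruent to $1$ modulo $4$ is a square in $\cO_2$.

\subsection{Quadratic subfields}

The lower bounds, and the independence of the fields that we construct, can both be read from quadratic subfields.

\begin{lemma}\label{lem:lower}
If $G$ has a quotient isomorphic to $C_2^r$, then $\mt(G)\geq r$ and $m(G)\geq r$.
\end{lemma}

\begin{proof}
For an odd prime $p$, put $p^*=(-1)^{(p-1)/2}p$. A tamely ramified quadratic field is generated by the square root of a product of the $p^*$, over its ramified primes. This gives the first inequality. Allowing ramification at $2$ adds the two generators $-1$ and $2$. If the infinite place is unramified, positivity then lowers the rank by one. The rank is thus at most the number of ramified places in every case.
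\end{proof}

\begin{lemma}\label{lem:independent}
Let $N_i/\Q$ be Galois with group $S_{n_i}$ and quadratic subfield $\Q(\sqrt{\delta_i})$, for $1\leq i\leq r$. If the $\delta_i$ are independent in $\Q^\times/\Q^{\times2}$, then $N_1\cdots N_r$ has Galois group $\prod_iS_{n_i}$.
\end{lemma}

\begin{proof}
By induction, the quadratic subfields of $N_1\cdots N_{r-1}$ correspond to products of $\delta_1,\dots,\delta_{r-1}$. Every proper normal subgroup of $S_{n_r}$ lies in $A_{n_r}$, so every nontrivial Galois subextension of $N_r$ contains $\sqrt{\delta_r}$. Hence $N_r\cap N_1\cdots N_{r-1}=\Q$.
\end{proof}

\subsection{Inertia groups of trinomials}

Fix $n\geq2$ and nonzero integers $u$, $w$ with
\begin{equation}\label{eq:coprime}
 \gcd\bigl((n-1)u,\,nw\bigr)=1 .
\end{equation}
For a parameter $t$, put
\begin{equation}\label{eq:trinomial}
 f_t=T^n+t(uT+w),\qquad c(t)=n^nw^{n-1}+(1-n)^{n-1}u^nt .
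\end{equation}
The classical formula for the discriminant of a trinomial gives
\begin{equation}\label{eq:disc}
 \disc f_t=(-1)^{n(n-1)/2}\,t^{n-1}c(t).
\end{equation}
The next lemma is the argument of Uchida \cite{Uch} and Yamamoto \cite{Yam}, in the form that we need.

\begin{lemma}\label{lem:inertia}
Let $t\in\cO_\ell^\times$, with $c(t)\neq0$. If $c(t)$ is not a unit, then $\ell\nmid n(n-1)uw$; in particular, $\ell$ is odd. If $v_\ell(c(t))$ is even, then $f_t$ splits over $\cO_\ell$. Otherwise, the inertia group acts on its roots through the group generated by a transposition.
\end{lemma}

\begin{proof}
If $c(t)$ is a unit, the reduction of $f_t$ is separable and Hensel's lemma applies. Suppose that it is not a unit. By \eqref{eq:coprime}, a prime divisor of $n(n-1)uw$ divides exactly one of the two terms of $c(t)$, which proves the first assertion. The polynomial
\[
 nf_t-Tf_t'=t\bigl((n-1)uT+nw\bigr)
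\]
then has degree one modulo $\ell$. The reduction of $f_t$ therefore has one double root and $n-2$ simple roots. The simple roots lift to $\cO_\ell$, and the discriminant of the remaining quadratic factor has valuation $v_\ell(c(t))$. Since $\ell$ is odd, this factor splits exactly when the valuation is even.
\end{proof}

\begin{lemma}\label{lem:doubly}
Let $K$ be a number field and $t\in K$. Suppose that $v_{\mathfrak p}(t)=1$ and $v_{\mathfrak q}(t)=-1$ for two primes $\mathfrak p$, $\mathfrak q$ of $K$ not dividing $uw$. Then the Galois group of $f_t$ over $K$ is doubly transitive.
\end{lemma}

\begin{proof}
The polynomial is Eisenstein at $\mathfrak p$, hence irreducible. Its Newton polygon at $\mathfrak q$ gives one root of valuation $0$ and $n-1$ roots of valuation $-1/(n-1)$. A decomposition group at $\mathfrak q$ thus fixes one root and is transitive on the others.
\end{proof}

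\subsection{Auxiliary primes}

A doubly transitive group containing a transposition is the full symmetric group. We obtain the transposition as a Frobenius element. Call an odd prime $\ell$ \emph{auxiliary for $n$} if, modulo $\ell$, the polynomial $T^n+T+1$ is a product of distinct linear factors, and $T^n-T-1$ is the product of an irreducible quadratic and $n-2$ distinct linear factors. By \eqref{eq:disc}, such a prime divides neither of the nonzero integers
\[
 c_\pm=n^n\pm(1-n)^{n-1}.
\]

\begin{lemma}\label{lem:auxiliary}
There are infinitely many auxiliary primes for $n$.
\end{lemma}

\begin{proof}
Since $T^n-T-1$ has no rational root, its splitting field is ramified at some prime $\ell_0$, by Minkowski's theorem. Lemma~\ref{lem:inertia}, with $u=w=1$ and $t=-1$, shows that inertia at $\ell_0$ acts through a transposition, that $\ell_0\mid c_-$, and that $\ell_0\nmid2n$. As $c_++c_-=2n^n$, we have $\ell_0\nmid c_+$, so inertia fixes the roots of $T^n+T+1$. The Galois group of the product of the two polynomials therefore contains an element of the required type, and Chebotarev's theorem applies.
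\end{proof}

\section{Primes linked by squares}\label{sec:circle}

This section contains the analytic input to Theorems~A and~B. Let $a_i$ and $b_i$ be nonzero integers, for $1\leq i\leq r$, and consider the linear forms
\[
 L_i(\xi)=a_i\xi_i+b_i\xi_{i+1}
\]
in variables $\xi_1,\dots,\xi_\nu$. We treat two cases together. In the case of a \emph{path}, $r\geq1$ and $\nu=r+1$. In the case of a \emph{cycle}, $\nu=r\geq5$ and indices are read modulo $r$. A path with $r=1$ is a classical ternary problem, and our treatment of the major arcs is the usual one; see \cite{Vau}.

\subsection{The local-to-global statement}

\begin{theorem}\label{thm:circle}
Let $W\geq1$, and let $\kappa_1,\dots,\kappa_\nu$ be integers prime to $W$. Assume that:
\begin{enumerate}
\item[(i)] there is $\xi\in\R_{>0}^\nu$ with $L_i(\xi)>0$ for all $i$;
\item[(ii)] for every prime $\ell$, there is $\xi\in(\Z_\ell^\times)^\nu$ with $\xi_j\equiv\kappa_j\pmod{W\Z_\ell}$ for all $j$, such that each $L_i(\xi)$ is the square of a unit.
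\end{enumerate}
Then there are distinct primes $p_j\equiv\kappa_j\pmod W$, all larger than any given bound, such that each $L_i(p_1,\dots,p_\nu)$ is a perfect square.
\end{theorem}

\begin{proof}
We write $e(\alpha)=e^{2\pi i\alpha}$. Implied constants may depend on all the data, but not on the large integer $X$. The argument has five steps.

\emph{Step 1: the weighted count.} Condition~(i) is open and homogeneous. We may therefore choose disjoint compact intervals $J_j\subset(0,1]$ of positive length, and $\eta>0$, such that $\eta\leq L_i\leq1-\eta$ on $J=\prod_jJ_j$ for all $i$. Let $\lambda_j(m)=\log m$ if $m$ is a prime in $XJ_j$ congruent to $\kappa_j$ modulo $W$, and let $\lambda_j(m)=0$ otherwise. Put
\[
 S(\alpha)=\sum_{1\leq x\leq\sqrt X}2x\,e(\alpha x^2).
\]
For a measurable set $\mathfrak B\subset\R/\Z$, define an $X\times X$ matrix by
\[
 M_i^{\mathfrak B}(m,m')=\int_{\mathfrak B}S(\alpha)\,e\bigl(-\alpha(a_im+b_im')\bigr)\,d\alpha
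 \qquad(1\leq m,m'\leq X),
\]
and set
\[
 R(\mathfrak B_1,\dots,\mathfrak B_r)
 =\sum_{m_1,\dots,m_\nu}\ \prod_{j=1}^\nu\lambda_j(m_j)\prod_{i=1}^rM_i^{\mathfrak B_i}(m_i,m_{i+1}).
\]
When every $\mathfrak B_i$ is the whole circle, this is a weighted count $R$ of the required solutions with $p_j\in XJ_j$. It suffices to prove that $R\gg X^\nu$.

Put $Z=(\log X)^{2r+6}$. Let $\mathfrak M$ be the union of the arcs $|\alpha-\gamma|\leq Z/X$, over the elements $\gamma\in\Q/\Z$ of order at most $Z$. These arcs are disjoint for large $X$. Let $\mathfrak m$ be their complement.

\emph{Step 2: the minor arcs.} By Dirichlet's theorem, every $\alpha\in\mathfrak m$ is within $d^{-2}$ of a reduced fraction with denominator $d\in(Z,X/Z]$. Weyl's inequality \cite[Chapter~3]{Mon} gives
\[
 \sum_{x\leq y}e(\alpha x^2)\ll\bigl(yd^{-1/2}+y^{1/2}+d^{1/2}\bigr)\log X
 \qquad(y\leq\sqrt X),
\]
and hence, by partial summation,
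\begin{equation}\label{eq:weyl}
 \sup_{\mathfrak m}|S|\ll XZ^{-1/2}\log X .
\end{equation}
We also have $|S|\ll X$ everywhere. The equation $x_1^2+x_2^2=x_3^2+x_4^2$ has $O(X\log X)$ solutions in positive integers up to $\sqrt X$, so $\int_0^1|S|^4\ll X^3\log X$.

Let $\mathcal C$ be the convolution operator on square-summable functions on $\Z$ whose symbol is $\varphi=S\cdot\mathbf 1_{\mathfrak B}$. The matrix $M=M_i^{\mathfrak B}$ is the submatrix of $\mathcal C$ with rows $a_im$ and columns $-b_im'$. Its operator norm is therefore at most $\sup|\varphi|$. If $\Pi$ is the projection onto these $X$ rows, then $0\leq MM^*\leq\Pi\,\mathcal C\mathcal C^*\Pi$. Applying Parseval's identity to each row of $\mathcal C\mathcal C^*$, we get the following bound for the Schatten $4$-norm:
\begin{equation}\label{eq:schatten}
 \|M\|_4^4=\Tr\bigl((MM^*)^2\bigr)
 \leq\Tr\bigl((\Pi\,\mathcal C\mathcal C^*\Pi)^2\bigr)
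 \leq X\int_0^1|\varphi|^4\ll X^4\log X .
\end{equation}

Suppose that one of the $\mathfrak B_i$ is $\mathfrak m$. Write $M_i=M_i^{\mathfrak B_i}$, and let $D_j$ be the diagonal matrix with entries $\lambda_j(m)$, whose norm is at most $\log X$. For a cycle,
\[
 R(\mathfrak B_1,\dots,\mathfrak B_r)=\Tr(D_1M_1\cdots D_rM_r).
\]
Since $r\geq5$, we can apply H\"older's inequality for Schatten norms \cite[Chapter~2]{Sim}, using \eqref{eq:schatten} for four of the $M_i$ other than the chosen minor-arc factor, and operator norms for all the remaining factors. For a path, the same sum is $\lambda_1^{\mathsf T}M_1D_2M_2\cdots D_rM_r\lambda_{r+1}$. Here we use operator norms throughout, together with $\|\lambda_j\|_2\leq\sqrt X\log X$. In both cases, \eqref{eq:weyl} yields
\[
 R(\mathfrak B_1,\dots,\mathfrak B_r)\ll X^{\nu-1}(\log X)^{r+1}\sup_{\mathfrak m}|S|\ll X^\nu/\log X .
\]
Replacing the circle by $\mathfrak M$ in one position at a time, we obtain
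\begin{equation}\label{eq:to-major}
 R=R(\mathfrak M,\dots,\mathfrak M)+O(X^\nu/\log X).
\end{equation}

\emph{Step 3: the major arcs.} Put $\Lambda_j(\theta)=\sum_m\lambda_j(m)e(m\theta)$ and
\[
 \theta_j(\alpha)=a_j\alpha_j+b_{j-1}\alpha_{j-1},
\]
where, for a path, terms with index $0$ or $r+1$ are omitted. Then
\[
 R(\mathfrak M,\dots,\mathfrak M)=\int_{\mathfrak M^r}\prod_iS(\alpha_i)\prod_j\Lambda_j\bigl(-\theta_j(\alpha)\bigr)\,d\alpha .
\]
For $\gamma\in\Q/\Z$, define
\[
 g(\gamma)=\int_{\widehat\Z}e(\gamma x^2)\,dx,\qquad
 U_j(\gamma)=\int_{\xi\in\widehat\Z^\times,\ \xi\equiv\kappa_j\ (W)}e(\gamma\xi)\,d\xi,
\]
using the Haar probability measures of $\widehat\Z$ and $\widehat\Z^\times$. If $\ord\gamma\leq Z$ and $|\beta|\leq Z/X$, partial summation gives
\[
 S(\gamma+\beta)=g(\gamma)\int_0^Xe(\beta v)\,dv+O\bigl(Z^2\sqrt X\bigr).
\]
If $\ord\gamma\leq Z^2$ and $\beta\ll Z/X$, the Siegel--Walfisz theorem gives, for every fixed $A$,
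\[
 \Lambda_j(\gamma+\beta)=U_j(\gamma)\int_{XJ_j}e(\beta s)\,ds+O\bigl(X(\log X)^{-A}\bigr).
\]
The measure of $\mathfrak M^r$ is $O((Z^3/X)^r)$, so the errors contribute $o(X^\nu)$. Thus
\begin{equation}\label{eq:major}
 R(\mathfrak M,\dots,\mathfrak M)=\mathfrak S(Z)\,\mathfrak J+o(X^\nu),
\end{equation}
where
\[
 \mathfrak S(Z)=\sum_{\substack{\gamma\in(\Q/\Z)^r\\ \ord\gamma_i\leq Z}}\mathcal A(\gamma),
 \qquad
 \mathcal A(\gamma)=\prod_ig(\gamma_i)\prod_jU_j\bigl(-\theta_j(\gamma)\bigr),
\]
and, after integrating over the $\beta_i$,
\[
 \mathfrak J=\int_{XJ}\prod_i\left(\int_0^X\frac{\sin\bigl(2\pi(v-L_i(s))Z/X\bigr)}{\pi(v-L_i(s))}\,dv\right)ds .
\]
Each inner integral is $1+O(1/Z)$, because $\eta X\leq L_i(s)\leq(1-\eta)X$. Hence $\mathfrak J\sim\operatorname{vol}(J)X^\nu$.

\emph{Step 4: convergence of the singular series.} By the Chinese remainder theorem, $\mathcal A(\gamma)$ is the product of local terms $\mathcal A_\ell$, evaluated at the $\ell$-primary components of $\gamma$. They are defined by the same formulas with $\Z_\ell$ in place of $\widehat\Z$, and $\mathcal A_\ell(0)=1$ for $\ell\nmid W$. We use the Gauss sum bound $|g(\gamma)|\leq\sqrt2(\ord\gamma)^{-1/2}$, in which $\sqrt2$ can be omitted for odd order. The local factor $U_{j,\ell}(\theta)$ vanishes unless $\ell W\theta=0$, since its domain of integration is stable under translation by $\ell W\Z_\ell$.

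Fix $\ell$, and consider tuples with $\mathcal A_\ell(\gamma)\neq0$. The relations $\ell W\theta_j(\gamma)=0$ show that $\gamma_1$ determines $\gamma$ up to $O_\ell(1)$ possibilities, and that $\ord\gamma_i\gg_\ell\ord\gamma_1$. For a path, we also have $\ell Wa_1\gamma_1=0$, so there are finitely many such tuples. For a cycle, those with $\ord\gamma_1=\ell^h$ contribute $O_\ell(\ell^{h-hr/2})$. Thus $\sum_\gamma|\mathcal A_\ell(\gamma)|$ is finite.

Now let $\ell\nmid2W\prod_ia_ib_i$. Then $U_{j,\ell}(\theta)$ is $1$ for $\theta=0$, is $-1/(\ell-1)$ for $\theta$ of order $\ell$, and vanishes otherwise. In particular,
\begin{equation}\label{eq:sumU}
 \sum_\theta|U_{j,\ell}(\theta)|=2 .
\end{equation}
If $\mathcal A_\ell(\gamma)\neq0$ and some entry has order at least $\ell^2$, then all the entries have the same order, and we are in the case of a cycle. For a cycle, the tuples whose entries all have order $\ell^h$, with $h\geq1$, contribute at most $2^{r-1}\ell^{h-hr/2}$. To see this, bound $|U_{1,\ell}|$ by $1$ and sum over $\gamma_r,\dots,\gamma_2$ using \eqref{eq:sumU}.

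For the remaining nonzero tuples, every entry has order $1$ or $\ell$. The support is a disjoint union of maximal strings of consecutive indices, none of which is a full cycle, and the sum over tuples with a given support factors over these strings. A string $i,\dots,i+k-1$ has two end factors $U_{i,\ell}$ and $U_{i+k,\ell}$, each of absolute value $1/(\ell-1)$. Using \eqref{eq:sumU} at the interior indices, its contribution is at most
\[
 (\ell-1)\cdot2^{k-1}\cdot\ell^{-k/2}\cdot(\ell-1)^{-2}\ll\ell^{-3/2}.
\]
We conclude that $\sum_{\gamma\neq0}|\mathcal A_\ell(\gamma)|\ll\ell^{-3/2}$, uniformly in $\ell$. The singular series therefore converges absolutely, and
\[
 \mathfrak S(Z)\longrightarrow\prod_\ell\sigma_\ell,\qquad
 \sigma_\ell=\sum_\gamma\mathcal A_\ell(\gamma)=1+O(\ell^{-3/2}).
\]

\emph{Step 5: positivity of the local factors.} Let $\rho_h(v)$ be the number of square roots of $v$ modulo $\ell^h$. By orthogonality, the part of $\sigma_\ell$ with $\ell^h\gamma=0$ is
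\[
 \int\prod_i\rho_h\bigl(L_i(\xi)\bigr)\,d\xi,
\]
the integral being over the $\xi\in(\Z_\ell^\times)^\nu$ in the prescribed classes. The points satisfying (ii) form a nonempty open set, on which the integrand is at least $1$ for every $h$. Hence $\sigma_\ell>0$ for all $\ell$, and $\prod_\ell\sigma_\ell>0$. Equations \eqref{eq:to-major} and \eqref{eq:major} now give $R\gg X^\nu$.
\end{proof}

\subsection{A single equation}

For one equation, the local conditions can be met by scaling.

\begin{corollary}\label{cor:single}
Let $a$ and $b$ be coprime nonzero integers with $b>0$ and $a+b$ odd. Let $\ell$ be an odd prime and let $\rho\in\F_\ell^\times$ satisfy $a+b\rho\neq0$. Then there are distinct primes $p$ and $q$, both arbitrarily large, such that
\[
 p\equiv q\pmod 8,\qquad q\equiv\rho p\pmod\ell,
\]
and $ap+bq$ is a perfect square.
\end{corollary}

\begin{proof}
If $s$ and $a+bs$ are local units, the vector $(a+bs)(1,s)$ gives the value $(a+bs)^2$. We take $s=1$ at $2$, and a lift of $\rho$ at $\ell$. At any other prime, one of $s=\pm1$ is suitable, since $a$ and $b$ are coprime. The real condition holds because $b>0$. Apply Theorem~\ref{thm:circle} with $W=8\ell$.
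\end{proof}

\section{Extensions ramified at two primes}\label{sec:two}

We first turn a solution of one equation into an $S_n$-extension. This construction is used again in Section~\ref{sec:products}. We then obtain the two wreath products without introducing another ramified prime.

\subsection{The symmetric group}

Let $u$ and $w$ satisfy \eqref{eq:coprime}, and let $\ell\nmid uw$ be auxiliary for $n$. For primes $p$ and $q$, consider the conditions
\begin{gather}
 (1-n)^{n-1}u^np+n^nw^{n-1}q\ \text{ is a perfect square},\label{eq:square}\\
 w^{n-1}q\equiv-u^np\pmod\ell.\label{eq:frob}
\end{gather}
When \eqref{eq:frob} holds, we have
\begin{equation}\label{eq:nonzero}
 (1-n)^{n-1}u^np+n^nw^{n-1}q\equiv-c_-u^np\pmod\ell,
\end{equation}
and the right-hand side is nonzero if $\ell\nmid p$.

\begin{proposition}\label{prop:edge}
Let $p,q>2n$ be distinct primes not dividing $\ell uw$, which satisfy \eqref{eq:square} and \eqref{eq:frob}. Then the splitting field of $f_{p/q}$ has Galois group $S_n$. It is tamely ramified, and unramified at every finite prime other than $p$ and $q$. Its quadratic subfield is $\Q(\sqrt{\pm p})$ if $n$ is even, and $\Q(\sqrt{\pm q})$ if $n$ is odd.
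\end{proposition}

\begin{proof}
Put $t=p/q$. The integer in \eqref{eq:square} is $qc(t)$, and it is nonzero since $p$ does not divide it. At a prime other than $p$ and $q$, the number $t$ is a unit and $c(t)$ has even valuation, so Lemma~\ref{lem:inertia} shows that this prime is unramified. The ramification at $p$ and $q$ is tame because neither divides $n!$. By \eqref{eq:disc}, the discriminant is $\pm p^{n-1}q^{-n}$ modulo squares, which gives the quadratic subfield.

The Galois group is doubly transitive by Lemma~\ref{lem:doubly}. Condition \eqref{eq:frob} gives
\[
 f_t(wY/u)\equiv-tw\,(Y^n-Y-1)\pmod\ell,
\]
so a Frobenius element at $\ell$ is a transposition. Hence the group is $S_n$.
\end{proof}

\subsection{The hyperoctahedral group}

Take $(u,w)=(-1,4)$ if $n$ is even, and $(u,w)=(4,-1)$ if $n$ is odd. Then \eqref{eq:coprime} holds. The two coefficients in \eqref{eq:square} are coprime and of opposite parity, and that of $q$ is positive. By \eqref{eq:nonzero} and Corollary~\ref{cor:single}, there are arbitrarily large primes $p\equiv q\pmod8$ satisfying the hypotheses of Proposition~\ref{prop:edge}. Fix such a pair and put $t=p/q$.

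\begin{proposition}\label{prop:hyperoctahedral}
The splitting field of $f_t(T^2)$ has Galois group $C_2\wr S_n$. It is tamely ramified, and unramified at every finite prime other than $p$ and $q$.
\end{proposition}

\begin{proof}
At a prime $\ell'\nmid2pq$, the roots of $f_t$ are units of $\cO_{\ell'}$, hence squares. At $2$, the roots lie in $\cO_2$, and $t\equiv1\pmod4$. Let $\theta$ be one of them. If $n$ is odd, then $\theta^n=t(1-4\theta)$ is congruent to $1$ modulo $4$, so $\theta$ is a square. If $n$ is even and $\theta$ is a unit, the same conclusion follows from $\theta^{n-1}=t(1-4/\theta)$. Finally, if $n$ is even and $\theta$ is not a unit, then
\[
 \theta=\frac{4t}{t-\theta^{n-1}} .
\]
This gives $v_2(\theta)=2$, and then $\theta/4\equiv1\pmod4$, so $\theta$ is again a square. Hence only $p$ and $q$ can ramify, and they do not divide $2^nn!$.

The Galois group permutes the $n$ pairs $\pm\sqrt\theta$, and it is a subgroup of $C_2\wr S_n$ mapping onto $S_n$. At $p$, the polynomial $f_t(T^2)$ is Eisenstein, so a generator of tame inertia is a $2n$-cycle. This cycle commutes with negation, and its $n$-th power therefore changes all $n$ signs. At $q$, there are $2n-2$ roots of valuation $-1/(2n-2)$, which a generator of inertia permutes cyclically. The other two are the square roots of a unit of $\Z_q$, and inertia fixes them. The $(n-1)$-th power of this generator thus changes exactly $n-1$ signs. The product of the two elements changes a single sign, and its conjugates generate $C_2^n$.
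\end{proof}

\subsection{The stabilizer of two blocks}

Now take $u=w=1$, and let $\ell$ be auxiliary for $n$. The integer $n^{2n}-(n-1)^{2n-2}=c_+c_-$ is odd and prime to $\ell$. Corollary~\ref{cor:single}, with $\rho=1$, gives distinct and arbitrarily large primes $p,q>2n$ with
\begin{equation}\label{eq:blocks}
 p\equiv q\pmod{8\ell},\qquad n^{2n}q-(n-1)^{2n-2}p=x^2,
\end{equation}
for some integer $x$, necessarily nonzero.

\begin{proposition}\label{prop:blocks}
Under \eqref{eq:blocks}, the splitting field $N$ of $qT^{2n}-p(T+1)^2$ has Galois group $S_n\wr C_2$. It is tamely ramified, and unramified at every finite prime other than $p$ and $q$.
\end{proposition}

\begin{proof}
Put $t=\sqrt{p/q}$ and $K=\Q(t)$. The polynomial is $qf_tf_{-t}$, and $K\subset N$ because $t=-\theta^n/(\theta+1)$ for any root $\theta$ of $f_t$. The Galois group preserves the partition into the roots of $f_t$ and those of $f_{-t}$, so it is contained in $S_n\wr C_2$. In particular, $p$ and $q$ are at most tamely ramified.

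Let $\ell'\nmid pq$. Since $p\equiv q\pmod 4$, we have $t\in\cO_{\ell'}^\times$, even when $\ell'=2$. Moreover,
\[
 c(t)c(-t)=x^2/q,\qquad c(t)+c(-t)=2n^n .
\]
If one of $c(\pm t)$ is not a unit, then $\ell'\nmid2n$ by Lemma~\ref{lem:inertia}, so the other one is a unit. Both therefore have even valuation, and the same lemma shows that $\ell'$ is unramified.

Modulo $\ell$, the polynomial is $q(T^n+T+1)(T^n-T-1)$, and the two factors are coprime. A Frobenius element at $\ell$ is thus a transposition, necessarily within one block. The primes $p$ and $q$ ramify in $K$, and $t$ has valuations $1$ and $-1$ at the primes above them. By Lemma~\ref{lem:doubly}, $\Gal(N/K)$ is doubly transitive on each block. It therefore contains every transposition of one block. Conjugating by an element which exchanges the blocks gives those of the other, so $\Gal(N/K)=S_n\times S_n$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
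The upper bounds are Propositions~\ref{prop:hyperoctahedral} and~\ref{prop:blocks}, and the lower bounds follow from Lemma~\ref{lem:lower}. The last assertion holds because $S_n$ is a quotient of $C_2\wr S_n$, and $m(G)\leq\mt(G)+1$.
\end{proof}

\section{Products of symmetric groups}\label{sec:products}

Let $G=S_{n_1}\times\dots\times S_{n_r}$. We apply Proposition~\ref{prop:edge} along a path or a cycle of primes. Each prime now occurs in up to two equations, so the local conditions must be made compatible. We achieve this through the choice of $u$ and $w$.

\subsection{The choice of coefficients}

For a positive integer $v$, put
\begin{equation}\label{eq:coefficients}
\begin{array}{llll}
 (u,w)=(1,v),&\ a=(1-n)^{n-1},&\ b=n^nv^{n-1},&\ \text{if $n$ is even},\\[2pt]
 (u,w)=(v,1),&\ a=n^n,&\ b=(n-1)^{n-1}v^n,&\ \text{if $n$ is odd}.
\end{array}
\end{equation}
Condition \eqref{eq:coprime} holds when $\gcd(a,v)=1$, and then $a$ and $b$ are coprime. In both cases $a$ is odd and independent of $v$, the exponent of $v$ in $b$ is odd, and $a+b>0$.

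For the $i$-th factor we take $n=n_i$ and $v=v_i$, obtaining coefficients $a_i$ and $b_i$. We apply Proposition~\ref{prop:edge} with $(p,q)=(p_i,p_{i+1})$ if $n_i$ is even, and with $(p,q)=(p_{i+1},p_i)$ if $n_i$ is odd. Condition \eqref{eq:square} then says that
\[
 L_i=a_ip_i+b_ip_{i+1}
\]
is a square, and the quadratic subfield is $\Q(\sqrt{\pm p_i})$ in both cases.

Put $B=\max(20,n_1,\dots,n_r)$. By the Chinese remainder theorem, we can choose each $v_i$ prime to $a_i$ so that:
\begin{enumerate}
\item[(a)] $v_i$ is divisible by $8$ and by every prime $\ell\leq B$ which does not divide $a_i$;
\item[(b)] if $a_{i+1}$ is defined, then $b_ia_{i+1}$ is a square modulo every prime which divides $a_i$ but not $a_{i+1}$.
\end{enumerate}
Condition (b) can be arranged because $v_i$ occurs in $b_i$ to an odd power.

\subsection{Local solubility}

Say that $\xi\in(\Z_\ell^\times)^\nu$ \emph{satisfies the $i$-th condition} if $L_i(\xi)$ is the square of a unit. For odd $\ell$, this depends only on $(\xi_i,\xi_{i+1})$ modulo $\ell$.

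\begin{lemma}\label{lem:local}
For every prime $\ell$, some $\xi\in(\Z_\ell^\times)^\nu$ satisfies all $r$ conditions. If $\ell>B$ and $\ell\nmid\prod_jb_j$, then for any one index $i$ we may prescribe the pair $(\xi_i,\xi_{i+1})$, subject to the $i$-th condition.
\end{lemma}

\begin{proof}
First let $\ell\leq B$. By (a), it divides exactly one of $a_i$ and $b_i$, for each $i$. Put $\xi_j=a_j$ if $a_j$ is defined and prime to $\ell$. Otherwise, put $\xi_j=b_{j-1}$ if this is defined and prime to $\ell$. In the remaining cases put $\xi_j=1$. If $\ell\nmid a_i$, then $L_i(\xi)\equiv a_i^2$ modulo $\ell$, and modulo $8$ when $\ell=2$. If $\ell\mid a_i$, then $\ell$ is odd and $L_i(\xi)$ is congruent to $b_ia_{i+1}$ or to $b_i^2$. By (b), this is a nonzero square.

Now let $\ell>B$. Every $a_i$ is a unit, and we work in $\F_\ell$. Given $\xi_{i+1}$, there are at least $(\ell-3)/2$ nonzero values of $\xi_i$ satisfying the $i$-th condition. A path can therefore be solved backwards. If $b_i=0$ for some $i$ in a cycle, the choice $\xi_i=a_i$ satisfies the $i$-th condition for every $\xi_{i+1}$, and we again proceed backwards.

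It remains to treat the case in which all the $b_j$ are nonzero, with a prescribed pair. For a path, we extend this pair in both directions. For a cycle, renumber so that the pair is $(\xi_1,\xi_2)$, and choose $\xi_r,\dots,\xi_4$ successively. By excluding one value of $\xi_4$, we ensure that
\[
 h_1(T)=a_2\xi_2+b_2T,\qquad h_2(T)=a_3T+b_3\xi_4
\]
have different roots. If $\chi$ is the Legendre symbol, then
\[
 \sum_{s\in\F_\ell}\bigl(1+\chi(h_1(s))\bigr)\bigl(1+\chi(h_2(s))\bigr)=\ell\pm1 .
\]
Each of the two roots contributes at most $2$. Hence $h_1(s)$ and $h_2(s)$ are both nonzero squares for at least $(\ell-5)/4>1$ values of $s$, and we take a nonzero one as $\xi_3$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Use a cycle for the first assertion and a path for the second. By Lemma~\ref{lem:auxiliary}, choose distinct primes $\ell_i>B$, not dividing $\prod_jb_j$, with $\ell_i$ auxiliary for $n_i$. The congruence \eqref{eq:frob} for the $i$-th factor prescribes the ratio $\xi_{i+1}/\xi_i$ modulo $\ell_i$. For a pair with this ratio, $L_i$ is nonzero by \eqref{eq:nonzero}, so after scaling the pair satisfies the $i$-th condition. Extend it by Lemma~\ref{lem:local}. These local solutions determine classes $\kappa_j$ modulo $W=\prod_i\ell_i$.

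Lemma~\ref{lem:local} gives condition (ii) of Theorem~\ref{thm:circle} at the other primes, and condition (i) holds at $(1,\dots,1)$. We obtain distinct large primes $p_1,\dots,p_\nu$ for which Proposition~\ref{prop:edge} applies to every factor. The resulting fields have quadratic subfields $\Q(\sqrt{\pm p_i})$, for $1\leq i\leq r$. By Lemma~\ref{lem:independent}, their compositum has Galois group $G$. It is tame, and its ramified finite primes are among $p_1,\dots,p_\nu$. The lower bound is Lemma~\ref{lem:lower}.
\end{proof}

\subsection{Counting the infinite place}

To reach $m(G)=r$, we allow ramification at infinity and at the first $r-1$ primes. We then need $r$ fields whose quadratic subfields account for $-1$ and for each of these primes.

\begin{lemma}\label{lem:small}
Fix $n\geq2$.
\begin{enumerate}
\item[(i)] For every nonsquare $\delta\in\Q^\times$, some $S_n$-extension of $\Q$ contains $\sqrt\delta$.
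\item[(ii)] For every sufficiently large prime $p$, there is an $S_n$-extension which is unramified at all primes larger than $p$ and contains $\sqrt{p\delta}$, for some nonzero integer $\delta$ whose prime factors are smaller than $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $v=1$ in \eqref{eq:coefficients}. Put $s=1/t$ if $n$ is even and $s=t$ if $n$ is odd. By \eqref{eq:disc}, the discriminant of $f_t$ is $\epsilon(a+bs)$ modulo squares, where $\epsilon=(-1)^{n(n-1)/2}$. Corollary~\ref{cor:single} and Proposition~\ref{prop:edge} give a value $s_0\in\Q^\times$ at which the Galois group is $S_n$. The group over $\Q(s)$ is therefore $S_n$ as well.

For (i), substitute $a+bs=\epsilon\delta y^2$. The quadratic extension $\Q(y)/\Q(s)$ differs from the quadratic subfield of the splitting field, since $\delta$ is not a square. The group over $\Q(y)$ is thus still $S_n$, and Hilbert's irreducibility theorem applies.

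For (ii), choose finitely many primes larger than $n$, at which $s_0$ and $a+bs_0$ are units, and whose Frobenius elements for $s=s_0$ represent all conjugacy classes of $S_n$. Let $W$ be their product. No proper subgroup meets every conjugacy class, so the Galois group is $S_n$ whenever $s\equiv s_0\pmod W$. For a prime $p>W$, choose $1\leq z\leq W$ so that
\[
 s=\frac{a(z-p)}{bp}
\]
satisfies this congruence. Then $a+bs=az/p$. Both $s$ and $a+bs$ are units at every prime larger than $p$, and the assertion holds with $\delta=\epsilon az$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
The inequalities follow from Lemma~\ref{lem:lower} and Theorem~B. For the last assertion, choose $P$ so that Lemma~\ref{lem:small}(ii) holds for all primes $p>P$ and all degrees up to $n$. For each such degree, and each $\delta$ which is $-1$ or a prime at most $P$, fix a field as in Lemma~\ref{lem:small}(i). Choose $r_0(n)$ so that the first $r_0(n)-1$ primes include all those ramified in these finitely many fields.

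For $r\geq r_0(n)$, list $-1$ and the first $r-1$ primes as $\delta_1,\dots,\delta_r$, in increasing order. Let $N_i$ be the $S_{n_i}$-extension attached to $\delta_i$ by part (i) if $\delta_i\leq P$, and by part (ii) otherwise. The discriminant of $N_i$ has, as the square class defining its quadratic subfield, $\delta_i$ times a product of earlier $\delta_j$. These classes are independent, so the compositum has group $G$ by Lemma~\ref{lem:independent}. It is unramified outside infinity and $\delta_2,\dots,\delta_r$.
\end{proof}

\section{Quintic fields ramified at one prime}\label{sec:quintic}

In this last section we prove Theorem~D. The cover is the one defined by $T^3(T-25)^2/(T+2)$, whose branch cycles have types $(3,2)$, $(4,1)$ and $(2,2,1)$. We place a prime at the first branch point, a fourth power at the second and a square at the third. The constants are chosen so that $2$, $3$ and $5$ do not ramify.

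\subsection{Two polynomial identities}

Suppose that $p=64k^2+20ky^2+5275y^4$ is prime, and put $x=32k+5y^2$. Then $y$ and $x$ are odd, $p\equiv3\pmod4$, and
\begin{equation}\label{eq:norm}
 16p=x^2+3^35^5y^4 .
\end{equation}
In particular, $p>5000y^4$ and $p\nmid30xy$. Write
\[
 F=T^3(T-25y)^2-4p(T+2y),\qquad H=2T^2-20yT-75y^2 .
\]
Expanding, and using \eqref{eq:norm} in the second line, we find
\begin{align}
 (T+2y)F'-F&=2T^2(T-25y)H,\label{eq:wronskian}\\
 4F&=(T-30y)H^2-x^2(T+2y).\label{eq:belyi}
\end{align}

\subsection{Ramification and the Galois group}

\begin{proposition}\label{prop:quintic-unramified}
The polynomial $F$ splits over $\cO_\ell$ for every prime $\ell\neq p$.
\end{proposition}

\begin{proof}
Suppose first that $\ell\nmid2x$. By \eqref{eq:wronskian}, a multiple root of $F$ modulo $\ell$ is $0$, $25y$ or a root of $H$. At the first two points $F'=-4p$, and at a root of $H$ we have $4F'=-x^2$ by \eqref{eq:belyi}. These values are nonzero, so $F$ is separable modulo $\ell$.

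Suppose next that $\ell\mid x$. Then $\ell\nmid30y$ by \eqref{eq:norm}. The discriminant of $H$ is $1000y^2$, and
\[
 H(30y)=1125y^2,\qquad H(-2y)=-27y^2 .
\]
Thus $H$ has two roots in $\cO_\ell$, which modulo $\ell$ are distinct from each other and from $30y$ and $-2y$. If $\theta$ is one of them, \eqref{eq:belyi} gives
\[
 4x^{-2}F(\theta+xY)\equiv(\theta-30y)H'(\theta)^2Y^2-(\theta+2y)\pmod\ell .
\]
The right-hand side has two simple roots, and Hensel's lemma gives two roots of $F$ congruent to $\theta$. Hence four roots of $F$ lie in $\cO_\ell$, and so does the fifth.

Finally, let $\ell=2$. We have
\[
 F(2Y)/8=4Y^5-100yY^4+625y^2Y^3-pY-py\equiv Y^3+Y+1\pmod2,
\]
which gives three roots of $F$ in $2\cO_2$. Put $z=25y+2$, an odd integer. Then
\begin{align*}
 F(z+4Y)/4&=(z+4Y)^3(1+2Y)^2-p(27y+2+4Y)\\
 &\equiv4Y^2+4Y+\mu\pmod8,
\end{align*}
where $\mu=z^3-p(27y+2)$. Since $p\equiv-1\pmod4$, we have $\mu\equiv28y+4\equiv0\pmod4$. The polynomial $F(z+4Y)/16$ therefore has integer coefficients, and its reduction $Y^2+Y+\mu/4$ is separable. This gives the two remaining roots, which are units of $\cO_2$.
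\end{proof}

\begin{proposition}\label{prop:quintic-group}
The polynomial $F$ has Galois group $S_5$, and a root generates a field of discriminant $-p^3$.
\end{proposition}

\begin{proof}
Over $\Z_p$ we have $F=F_3F_2$, with monic factors $F_3\equiv T^3$ and $F_2\equiv(T-25y)^2$ modulo $p$. The values $F(0)=-8py$ and $F(25y)=-108py$ have valuation one, so the factors are Eisenstein in $T$ and in $T-25y$, respectively. A generator of tame inertia at $p$ thus has cycle type $(3,2)$, and its cube is a transposition.

If $F$ were reducible over $\Q$, then $F_2$ would have integer coefficients. Its constant term would divide $8py$ and be congruent to $625y^2$ modulo $p$, so it would divide $8y$. This is impossible, since then $0<625y^2-F_2(0)<p$. The Galois group is therefore transitive of prime degree and contains a transposition, so it is $S_5$.

The ramification indices $3$ and $2$ give exponent $3$ at $p$ in the field discriminant, and no other prime divides it by Proposition~\ref{prop:quintic-unramified}. The discriminant is congruent to $1$ modulo $4$ by Stickelberger's theorem, so it equals $-p^3$.
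\end{proof}

\subsection{Counting the primes}

We use the following consequence of the asymptotic formula of Xiao.

\begin{theorem}[{\cite[Theorem~1.1]{Xiao}}]\label{thm:xiao}
Let $\Phi$ be a primitive positive definite binary quadratic form with integer coefficients, such that $\Phi(k,1)$ is odd for some integer $k$. Then, as $X\to\infty$, the number of pairs $(k,y)\in\Z^2$ for which $\Phi(k,y^2)$ is a prime at most $X$ is $\gg_\Phi X^{3/4}/\log X$.
\end{theorem}

\begin{proof}[Proof of Theorem~D]
The first assertion is Proposition~\ref{prop:quintic-group}. The form $\Phi(k,s)=64k^2+20ks+5275s^2$ is primitive, it is positive definite of discriminant $-1350000$, and $\Phi(0,1)$ is odd. A prime has a bounded number of representations by $\Phi$, so the lower bound follows from Theorem~\ref{thm:xiao}.
\end{proof}

\begin{example}
The pair $(k,y)=(-3,1)$ gives the prime $p=5791$. The polynomial
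\[
 T^3(T-25)^2-23164\,(T+2)
\]
therefore has Galois group $S_5$ and defines a quintic field of discriminant $-5791^3$.
\end{example}

\end{document}
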